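\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\meas}{meas}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Rotations, discrepancy, and theta functions]{On Clifford+$T$ approximation of rotations, discrepancy along circles, and theta functions}
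\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of $T$-gates needed to approximate a rotation $R_z(\theta)$ within $\eps$ by a single-qubit Clifford+$T$ circuit. We prove unconditionally that $4\log_2(1/\eps)+O(\log\log(1/\eps))$ gates suffice for almost every angle. The best coefficient previously known was $5$; the conjectured coefficient $3$ remains open. The proof rests on a bound for the mean discrepancy of integral quaternions along a rational great circle, which we obtain by estimating the Petersson norm of a theta function built from a Hermite function of large degree. We also show that the coefficient is exactly $4$ for every target which is rational over $\Q(\sqrt2)$ and not exactly representable. This settles, to leading order, the rational case of the conjecture of Ross and Selinger.
\end{abstract}

\maketitle

{\small \tableofcontents}

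\section{Introduction}

\subsection{Introduction}
Let a dense subgroup of a compact Lie group be given, together with a length function. One wishes to know how long an element of the subgroup has to be in order to lie within distance $\eps$ of a prescribed target. The example which matters most in quantum computation is the group of Clifford+$T$ operators, generated by
$$
H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
S=\begin{pmatrix}1&0\\0&i\end{pmatrix},\qquad
T=\begin{pmatrix}1&0\\0&e^{i\pi/4}\end{pmatrix}.
$$
The \emph{$T$-count} of such an operator is the least number of letters $T$ in a word representing it up to a scalar. For $U\in\mathrm{SU}(2)$, let $\cT(U,\eps)$ be the least $T$-count of a Clifford+$T$ operator $V$ such that $\|U-\lambda V\|\le\eps$ for some scalar $\lambda$ of modulus one. Throughout the paper,
$$
L:=\log_2(1/\eps).
$$

Modulo scalars, the Clifford+$T$ operators form an $S$-arithmetic group of a definite quaternion algebra over $\Q(\sqrt2)$ (see \cite{KMM,Sa,PS}). The method of Lubotzky, Phillips and Sarnak \cite{LPS} therefore applies, and the Ramanujan bound gives $\cT(U,\eps)\le(6+o(1))L$ for every $U$, and the optimal value $(3+o(1))L$ for typical $U$ (see \cite{Sa,PS,MSA}). The bound $(4+o(1))L$ is expected for every $U$. For integral points on the three-sphere, its analogue follows from a twisted form of Linnik's conjecture \cite{BKS}.

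The targets which occur in practice are mostly the rotations
$$
R_z(\theta):=\begin{pmatrix}e^{-i\theta/2}&0\\0&e^{i\theta/2}\end{pmatrix},
$$
and we write $\cT(\theta,\eps)$ for $\cT(R_z(\theta),\eps)$. They form a null set, so the result for typical $U$ does not apply to them. Selinger \cite{Se} obtained $\cT(\theta,\eps)\le4L+O(1)$ under a hypothesis on the distribution of primes. Ross and Selinger \cite{RS} found an algorithm which, given a factoring oracle, produces an optimal circuit. Their conjecture on its length \cite[\S8.3]{RS} predicts, for rotations which are not exactly representable, the leading term
\begin{equation}\label{eq:RS}
4L\quad\text{when }\tan(\theta/2)\in\Q(\sqrt2),\qquad\quad 3L\quad\text{for typical }\theta .
\end{equation}
The lower bound $\cT(\theta,\eps)\ge(3-o(1))L$ for almost every $\theta$ was recently proved by Yang, Li and Deng \cite[Thm.~2]{YLD}. As they record, the best unconditional upper bound known for almost every $\theta$ has coefficient $5$. This is also what the Ramanujan bound gives directly. The targets which are not approximable with $T$-count $n$ have measure $O(n^2 2^{-n}\eps^{-3})$, and this has to be compared with the volume $\asymp\eps^2$ of a tube around the circle of rotations.

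Our purpose is to prove unconditional upper bounds in both cases of \eqref{eq:RS}.

\subsection{Typical rotations}
The main result is a tail estimate, in which $\meas$ denotes the uniform probability measure on the set of angles.

\begin{thm}\label{th:main}
For all $0<\eps\le1/4$ and $s\ge0$,
$$
\meas\big\{\theta:\ \cT(\theta,\eps)>4L+9\log_2L+s\big\}\ll(1+s)\,2^{-s/2},
$$
with an absolute implied constant.
\end{thm}

\begin{cor}\label{cor:main}
\begin{enumerate}
\item[1.] The mean of $\cT(\theta,\eps)$ over $\theta$ is at most $4L+9\log_2L+O(1)$.
\item[2.] For almost every $\theta$, and all $\eps\le\eps_0(\theta)$,
$$
\cT(\theta,\eps)\le4\log_2(1/\eps)+12\log_2\log_2(1/\eps).
$$
\item[3.] For $4\le a\le6$, the set of $\theta$ with $\limsup_{\eps\to0}\cT(\theta,\eps)/L>a$ has Hausdorff dimension at most $3-a/2$.
\end{enumerate}
\end{cor}

Two comments are in order.
\begin{itemize}
\item Theorem \ref{th:main} removes the hypothesis from Selinger's bound for almost all angles, at the cost of a term $O(\log L)$. It is an existence statement, and says nothing about running times.
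\item We do not reach the coefficient $3$ in \eqref{eq:RS}. The value $4$ is the threshold at which the Ramanujan bound begins to give the asymptotic number of operators in the \emph{whole} tube of radius $\eps$ around the circle; this is the square-root barrier discussed in \cite{YLD}. We show that, as soon as this threshold is passed, these operators spread along almost all of the circle.
\end{itemize}

\subsection{Rational rotations}
Let $B$ be the algebra of Hamilton quaternions over $F=\Q(\sqrt2)$. We identify $\mathrm{SU}(2)$ with the sphere $S^3$ of real unit quaternions, and write $\hat\xi=\xi/|\xi|$ for $\xi\in B^\times$. We call the elements $\hat\xi$ \emph{rational}. They include all $R_z(\theta)$ with $\tan(\theta/2)\in F$. For these targets the leading term can be determined.

\begin{thm}\label{th:rational}
Let $U\in\mathrm{SU}(2)$ be rational. Then
$$
\cT(U,\eps)\le4L+O_U(1).
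$$
If $U$ is not a scalar multiple of a Clifford+$T$ operator, then $\cT(U,\eps)/L\to4$ as $\eps\to0$. In particular, the first prediction in \eqref{eq:RS} is true.
\end{thm}

The new part of this theorem is the upper bound. The lower bound is a short application of Roth's theorem. To our recollection, lower bounds of this type have also been obtained by Sano, Morisaki and Akibue, and we claim no novelty for it.

\subsection{Mean discrepancy along rational circles}
Let $\cO\subset B$ be the maximal order \eqref{eq:order}, and let $N$ be the reduced norm. For a totally positive $n\in\Z[\sqrt2]$, let $r(n)$ be the number of $\gamma\in\cO$ with $N(\gamma)=n$. We test the distribution of the corresponding points $\hat\gamma$ against the function $v\mapsto(v\cdot t)^m$, where $m$ is even. This function is a bump of width $m^{-1/2}$ around $\pm t$. With $\mu$ the uniform probability measure on $S^3$, we put
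$$
\cD_m(n,t):=\Bigg|\frac1{r(n)}\sum_{\gamma\in\cO:\,N(\gamma)=n}(\hat\gamma\cdot t)^m-\int_{S^3}(v\cdot t)^m\,d\mu(v)\Bigg|.
$$
The integral here is $\asymp m^{-3/2}$. A great circle $C\subset S^3$ is called \emph{rational} if its plane is spanned by two elements of $B$. We write $dt$ for its uniform probability measure. Below, $\Nm$ is the absolute norm and $\tau$ is the number of ideal divisors.

\begin{thm}\label{th:disc}
Let $C$ be a rational great circle. For all totally positive $n\in\Z[\sqrt2]$ and all even $m\ge2$,
$$
\int_C\cD_m(n,t)\,dt\ll_C\ \tau(n)\Nm(n)^{-1/2}\,m^{-1/2}(\log m)^{5/2}.
$$
\end{thm}

Restricting to $C$ the mean-square bound on $S^3$ would give $m^{-1/4}$ in place of $m^{-1/2}$, which corresponds to the coefficient $5$.

In the proof, the discrepancy is integrated against a bounded function on $C$. The result is a combination of $n$-th Fourier coefficients of Hilbert cusp forms, and these forms are the components of a single theta function. The Ramanujan bound then reduces the problem to the Petersson norm of that theta function, which does not depend on $n$. Since $C$ is rational, the theta function is a finite sum of products of two binary ones. One factor is bounded, and the other is small in mean square.

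Several of these ingredients are well established. It is classical to bound the coefficients of theta series by combining Deligne's theorem with Petersson norms; see \cite{BuG} for a recent application to small caps. Khayutin and Steiner \cite{KS}, and Khayutin, Nelson and Steiner \cite{KNS}, bound the norm of a quaternionic theta kernel by a second moment count on a Siegel domain, and we follow that strategy. Theta functions attached to Hermite polynomials are treated in general in \cite{Bo}. Our contribution is to average over the circle inside the theta function, and to extract a power saving from the resulting factorisation.

\subsection{Organisation of the paper}
Section \ref{sec:basic} fixes notation and collects the results that we quote. In Section \ref{sec:theta} the discrepancy is bounded by the norm of a theta function. That norm is estimated in Section \ref{sec:norm}, which completes the proof of Theorem \ref{th:disc}. Theorem \ref{th:main} and Corollary \ref{cor:main} are deduced in Section \ref{sec:count}. Section \ref{sec:rational} contains the proof of Theorem \ref{th:rational}, and depends only on Section \ref{sec:basic}.

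\section{Basic notation}\label{sec:basic}

Let $O=\Z[\sqrt2]$, and let $O_+$ be the set of its totally positive elements. The two real embeddings of $F$ are written $a\mapsto a_1$ (the identity) and $a\mapsto a_2$. The ring $O$ is Euclidean, every nonzero ideal has a totally positive generator, and the totally positive units are the even powers of $\eta=1+\sqrt2$. The element $\varpi=2+\sqrt2$ generates the prime $\fp$ above $2$, and $\delta=2\varpi$ generates the different. We set $\alpha_i=4\pi/\delta_i$ for $i=1,2$.

The algebra $B=F+F\bi+F\bj+F\bk$ is totally definite and split at every finite place. We denote by $\bar\gamma$, $N(\gamma)$ and $\tr\gamma$ the conjugate, the reduced norm and the reduced trace, and by $\gamma_1,\gamma_2$ the two images of $\gamma$ in the real quaternions $\HH$. Thus $\hat\gamma=\gamma_1/|\gamma_1|$. The order
\begin{equation}\label{eq:order}
\cO=O+O\,\frac{1+\bi}{\sqrt2}+O\,\frac{1+\bj}{\sqrt2}+O\,\frac{1+\bi+\bj+\bk}{2}
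\end{equation}
is maximal, and is self-dual for the pairing $\tr(\gamma\bar\gamma')$. It has class number one, so all maximal orders are conjugate to it, and its group $\cO^1$ of elements of norm one has order $48$ (see \cite{PS,Vo}). Counting right ideals of given norm, we get
$$
r(n)=48\sum_{\fd\mid(n)}\Nm\fd\ \ge\ \Nm(n).
$$
We shall use the elementary estimates, for $X>0$,
\begin{equation}\label{eq:sums}
\sum_{\Nm\fn\le X}\frac{\tau(\fn)^2}{\Nm\fn}\ll\log^4(2+X),\qquad
\sum_{\Nm\fn\le X}\frac{r(\fn)^2}{\Nm\fn}\ll X^2 .
\end{equation}

We identify $S^3$ with $\mathrm{SU}(2)$ through
$$
a+b\bi+c\bj+d\bk\longmapsto\begin{pmatrix}a+bi&c+di\\-c+di&a-bi\end{pmatrix}.
$$
Then $R_z(\theta)=\cos(\theta/2)-\bi\sin(\theta/2)$, so the rotations form a rational great circle. For $t,t'\in S^3$,
\begin{equation}\label{eq:dist}
\min_{|\lambda|=1}\|t-\lambda t'\|=\min_\pm|t\pm t'|=\big(2-2|t\cdot t'|\big)^{1/2}.
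\end{equation}
Up to scalars, the group generated by $H$ and $S$ is $\cO^1$, and $T$ is $\hat\gamma_T$. Here $\gamma_T=1+(1-\bi)/\sqrt2$ has norm $\varpi$. The following description of the $T$-count is well known \cite{Sa,PS}.

\begin{lem}\label{l:tcount}
An operator of $T$-count $n$ is a scalar multiple of $\hat\gamma$ for some $\gamma\in\cO$ with $N(\gamma)=\varpi^n$. Conversely, if $\gamma\in\cO$ and $N(\gamma)$ generates $\fp^n$, then $\hat\gamma$ is a scalar multiple of an operator of $T$-count at most $n$.
\end{lem}

\begin{proof}
The first claim is clear. For the second, identify $\cO/\fp\cO$ with $\mathrm{M}_2(\mathbb F_2)$, so that conjugation becomes the adjugate. The matrix $\gamma_T$ has rank one. The unit $(1+\bi+\bj+\bk)/2$ has irreducible characteristic polynomial modulo $\fp$, so it permutes the three lines of $\mathbb F_2^2$ cyclically. Hence, if $\gamma\in\cO$ and $\fp\mid N(\gamma)$, the image of $\gamma$ lies in the image of $u\gamma_T$ for some $u\in\cO^1$. Then $\overline{u\gamma_T}\,\gamma\in\varpi\cO$, that is, $\gamma\in u\gamma_T\cO$. By induction we are reduced to $n=0$, and then $\gamma\in O^\times\cO^1$.
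\end{proof}

The group $\Gamma=\mathrm{SL}_2(O)$ acts on the product $\fH^2$ of two upper half-planes, with coordinates $z=x+iy=(z_1,z_2)$. It has one cusp. Let $\mathcal X$ be a fundamental parallelogram for $O$ in $\R^2$, and let
$$
\mathcal Y=\{y\in\R_{>0}^2:\ \eta^{-2}\le y_1/y_2<\eta^2\}.
$$
For some $c_0>0$, the Siegel domain
$$
\cS=\{x+iy:\ x\in\mathcal X,\ y\in\mathcal Y,\ y_1y_2\ge c_0\}
$$
contains a fundamental domain for $\Gamma$ \cite[Ch.~I]{vdG}. For $n\in F$, we write
$$
e[nz]=\exp\big(2\pi i(n_1z_1/\delta_1+n_2z_2/\delta_2)\big).
$$
A function $g$ of weight $(k,2)$ for $\Gamma$ has the Petersson norm
$$
\|g\|^2=\int_{\Gamma\backslash\fH^2}|g|^2\,y_1^ky_2^2\,\frac{dx\,dy}{(y_1y_2)^2}.
$$
For even $k\ge4$, let $S_k$ be the space of holomorphic cusp forms $g(z)=\sum_{n\in O_+}a_g(n)e[nz]$ of weight $(k,2)$. We use the Ramanujan bound in the following form. By Hecke theory \cite{Sh} and the theorem of Blasius \cite{Bl}, the space $S_k$ has an orthonormal basis of Hecke eigenforms $f$, each of which satisfies
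\begin{equation}\label{eq:ram}
|a_f(n)|\le\tau(n)\,n_1^{(k-1)/2}n_2^{1/2}\,|a_f(1)|\qquad\text{for all }n\in O_+ .
\end{equation}

\section{From discrepancy to the norm of a theta function}\label{sec:theta}

Fix an even integer $m\ge2$. Let
$$
h_m(s)=e^{-\partial_s^2/4}s^m,\qquad \kappa_m=\sqrt\pi\,2^{-m}m!,\qquad \psi_m(s)=\kappa_m^{-1/2}h_m(s)e^{-s^2/2}.
$$
Thus $\psi_m$ is the $m$-th Hermite function, normalised in $L^2(\R)$. To a finite signed measure $\nu$ on $S^3$ we attach the functions
\begin{align*}
\Psi_\nu(v)&=\int_{S^3}\psi_m(v\cdot t)\,e^{-(|v|^2-(v\cdot t)^2)/2}\,d\nu(t),\qquad v\in\HH,\\
\Theta_\nu(z)&=y_1y_2\sum_{\gamma\in\cO}\Psi_\nu\big(\sqrt{\alpha_1y_1}\,\gamma_1\big)\,e^{-\alpha_2y_2N(\gamma)_2/2}\,e[N(\gamma)x],\qquad z\in\fH^2.
\end{align*}

\begin{prop}\label{p:spectral}
Suppose that $\nu(S^3)=0$. Then for every $n\in O_+$,
$$
\Bigg|\sum_{N(\gamma)=n}\int_{S^3}(\hat\gamma\cdot t)^m\,d\nu(t)\Bigg|^2\ll\tau(n)^2\Nm(n)\,m^{-1/2}\int_{\cS}|\Theta_\nu|^2\,\frac{dx\,dy}{(y_1y_2)^2},
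$$
with an absolute implied constant.
\end{prop}

\begin{proof}
Let $Z_l(v,t)$ be the zonal harmonic polynomial of degree $l$ in $v$. It equals $|v|^l\sin((l+1)\phi)/\sin\phi$, where $\phi$ is the angle between $v$ and $t\in S^3$. In what follows, $l$ runs over the even integers in $[0,m]$, and $j=(m-l)/2$. The binomial expansion of $(2\cos\phi)^m\sin\phi$ gives
\begin{equation}\label{eq:gegen}
(v\cdot t)^m=\sum_lc_l\,|v|^{2j}Z_l(v,t),
\end{equation}
where
$$
c_l=2^{-m}\left(\binom mj-\binom m{j-1}\right)=\frac{2^{-m}\,m!\,(l+1)}{j!\,(l+j+1)!}.
$$
By telescoping and Stirling's formula,
\begin{equation}\label{eq:cl}
\sum_lc_l=2^{-m}\binom m{m/2}\ll m^{-1/2},\qquad \int_{S^3}(v\cdot t)^m\,d\mu(v)=c_0^{\,*}\asymp m^{-3/2},
\end{equation}
where $c_0^{\,*}$ stands for the coefficient $c_l$ with $l=0$. Put
$$
P_l(v)=\int_{S^3}Z_l(v,t)\,d\nu(t),\qquad A_l(n)=\sum_{N(\gamma)=n}P_l(\hat\gamma).
$$
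We have $P_0=0$, and the sum to be estimated is $\sum_{l\ge2}c_lA_l(n)$.

For $l\ge2$, consider
$$
g_l(z)=\sum_{\gamma\in\cO}P_l(\gamma_1)\,e[N(\gamma)z]=\sum_{n\in O_+}n_1^{l/2}A_l(n)\,e[nz].
$$
This function is invariant under translations by $O$. The lattice $\cO$ is unimodular for the pairing $\mathrm{Tr}_{F/\Q}(\tr(\gamma\bar\gamma')/\delta)$, and $P_l$ is harmonic. So Poisson summation gives $g_l(-1/z)=z_1^{l+2}z_2^2\,g_l(z)$. Since $O$ is Euclidean, these transformations generate $\Gamma$, and hence $g_l\in S_{l+2}$. Lemma \ref{l:coef} below now shows that
$$
|A_l(n)|^2\ll\tau(n)^2\Nm(n)\,\frac{\alpha_1^l\|g_l\|^2}{l!}.
$$
By the Cauchy--Schwarz inequality and \eqref{eq:cl},
\begin{equation}\label{eq:CS}
\Big|\sum_{l\ge2}c_lA_l(n)\Big|^2\ll\tau(n)^2\Nm(n)\,m^{-1/2}\sum_{l\ge2}c_l\,\frac{\alpha_1^l\|g_l\|^2}{l!}.
\end{equation}
It remains to recognise the last sum as the square of the norm of $\Theta_\nu$.

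Let $\Delta$ be the Laplacian on $\HH=\R^4$, and let
$$
L_j^{a}(s)=\sum_{p=0}^j\binom{j+a}{j-p}\frac{(-s)^p}{p!}
$$
be the Laguerre polynomial. Iterating the identity $\Delta(|v|^{2j}P_l)=4j(j+l+1)|v|^{2j-2}P_l$, we get
$$
e^{-\Delta/4}\big(|v|^{2j}P_l\big)=(-1)^jj!\,L_j^{l+1}(|v|^2)\,P_l .
$$
Since $e^{-\Delta/4}(v\cdot t)^m=h_m(v\cdot t)$, it follows from \eqref{eq:gegen} that
\begin{equation}\label{eq:Psi}
\Psi_\nu(v)=\kappa_m^{-1/2}\,e^{-|v|^2/2}\sum_{l\ge2}(-1)^jc_l\,j!\,L_j^{l+1}(|v|^2)\,P_l(v).
\end{equation}

On functions of weight $(k,2)$, we use the Maass operators in the first variable,
$$
\mathsf R=2i\,\partial_{z_1}+k/y_1,\qquad \mathsf L=-2iy_1^2\,\partial_{\bar z_1},
$$
which change $k$ to $k+2$ and $k-2$ respectively. The recurrence
$$
(j+1)L^a_{j+1}(s)=s\,(L_j^a)'(s)+(j+a+1-s)L^a_j(s)
$$
shows by induction that, starting from $k=l+2$,
$$
\mathsf R^j\,e[nz]=j!\,y_1^{-j}\,L_j^{l+1}(\alpha_1n_1y_1)\,e[nz].
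$$
Substituting \eqref{eq:Psi} into the definition of $\Theta_\nu$, we obtain
\begin{equation}\label{eq:decomp}
\Theta_\nu=\kappa_m^{-1/2}\,y_1^{(m+2)/2}y_2\sum_{l\ge2}(-1)^jc_l\,\alpha_1^{l/2}\,\mathsf R^jg_l .
\end{equation}
Each $\mathsf R^jg_l$ has weight $(m+2,2)$ and decays rapidly at the cusp. In particular, $|\Theta_\nu|$ is $\Gamma$-invariant.

On rapidly decaying functions, the adjoint of $\mathsf R$ is $-\mathsf L$. Moreover, $\mathsf L\mathsf R=\mathsf R\mathsf L-k$ in weight $(k,2)$, and $\mathsf Lg_l=0$. Hence
$$
\mathsf L\mathsf R^pg_l=-p(l+p+1)\,\mathsf R^{p-1}g_l\qquad\text{for }p\ge1.
$$
It follows that the terms in \eqref{eq:decomp} are mutually orthogonal, and that
$$
\|\mathsf R^jg_l\|^2=\frac{j!\,(l+j+1)!}{(l+1)!}\,\|g_l\|^2.
$$
Finally, $\kappa_m^{-1}c_l\,j!\,(l+j+1)!=(l+1)/\sqrt\pi$. Therefore
$$
\int_{\Gamma\backslash\fH^2}|\Theta_\nu|^2\,\frac{dx\,dy}{(y_1y_2)^2}=\frac1{\sqrt\pi}\sum_{l\ge2}c_l\,\frac{\alpha_1^l\|g_l\|^2}{l!}.
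$$
Together with \eqref{eq:CS}, this proves the proposition.
\end{proof}

\begin{lem}\label{l:coef}
For even $l\ge2$, $g\in S_{l+2}$ and $n\in O_+$,
$$
|a_g(n)|^2\ll\tau(n)^2\,n_1^{l+1}n_2\,\frac{\alpha_1^l\|g\|^2}{l!},
$$
with an absolute implied constant.
\end{lem}

\begin{proof}
The region $\{x\in\mathcal X,\ y_1>1,\ 1<y_2<2\}$ injects into $\Gamma\backslash\fH^2$, up to a null set. Indeed, a matrix with nonzero lower left entry maps $\{y_1y_2>1\}$ into $\{y_1y_2<1\}$, while an upper triangular matrix multiplies $y_2$ by a power of $\eta^2>2$. By Parseval's identity in $x$, every $g\in S_{l+2}$ therefore satisfies
$$
\|g\|^2\gg|a_g(1)|^2\int_1^\infty y^le^{-\alpha_1y}\,dy\int_1^2e^{-\alpha_2y}\,dy\gg|a_g(1)|^2\,\alpha_1^{-l}\,l!\,.
$$
In the last step we used that $\int_1^\infty y^le^{-\alpha y}\,dy\ge e^{-\alpha}\alpha^{-l-1}l!$ for $\alpha>0$. The square of the norm of the functional $g\mapsto a_g(1)$ is $\sum_f|a_f(1)|^2$, where $f$ runs over the basis in \eqref{eq:ram}. So this sum is $O(\alpha_1^l/l!)$. Now
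$$
|a_g(n)|^2\le\|g\|^2\sum_f|a_f(n)|^2,
$$
and the claim follows from \eqref{eq:ram}.
\end{proof}

\section{Upper bounds for the norm of the theta function}\label{sec:norm}

We keep the notation of Section \ref{sec:theta}, and prove the following estimate.

\begin{prop}\label{p:norm}
Let $C$ be a rational great circle, and let $b:C\to[-1,1]$ be measurable. Put $\bar b=\int_Cb\,dt$ and $\nu=b\,dt-\bar b\,\mu$. Then
$$
\int_\cS|\Theta_\nu|^2\,\frac{dx\,dy}{(y_1y_2)^2}\ll_C\ m^{-1/2}(\log m)^5 .
$$
\end{prop}

Two lemmas are needed. The first contains the saving which comes from averaging over $t$.

\begin{lem}\label{l:hermite}
Let $V\subset\HH$ be a real subspace of dimension $d\in\{2,4\}$. Let $\nu_0$ be a signed measure on its unit sphere, whose density with respect to the uniform probability measure is bounded by $1$ in absolute value. Put
$$
M(\rho)=\sup\{|\Psi_{\nu_0}(v)|:\ v\in V,\ |v|=\rho\}.
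$$
Then $M(0)\ll m^{-1/4}$, and
$$
\int_0^\infty M(\rho)^2\,\rho^{2d-3}\log^4(2+\rho)\,d\rho\ll m^{-1/2}(\log m)^5 .
$$
\end{lem}

\begin{proof}
We first recall a classical bound for $\psi_m$. Since $\psi_m''+(2m+1-s^2)\psi_m=0$, the function $(2m+1-s^2)\psi_m^2+(\psi_m')^2$ has derivative $-2s\psi_m^2$, and so it is largest at $s=0$. Also $\psi_m'(0)=0$ and $\psi_m(0)^2=\pi^{-1/2}2^{-m}\binom m{m/2}$. Hence
\begin{equation}\label{eq:sonin}
\psi_m(s)^2\ll m^{-1/2}\qquad\text{for }|s|\le\sqrt m .
\end{equation}
This gives the bound for $M(0)$.

Let $v\in V$ with $|v|=\rho$, and let $dt$ be the uniform probability measure on the unit sphere of $V$. Denoting by $\phi$ the angle between $v$ and $t$, we have
$$
\int e^{-(|v|^2-(v\cdot t)^2)/2}\,dt\ll\int_0^\pi e^{-\rho^2\sin^2\phi/2}\sin^{d-2}\phi\,d\phi\ll(1+\rho)^{1-d}.
$$
By the Cauchy--Schwarz inequality, $M(\rho)^2\ll(1+\rho)^{1-d}G(\rho)$, where
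$$
G(\rho)=\int\psi_m(v\cdot t)^2\,e^{-(|v|^2-(v\cdot t)^2)/2}\,dt .
$$
This integral depends only on $\rho$, and it is unchanged if we fix $t$ and average over $v$ in the sphere of radius $\rho$.

Put $\varphi(\rho)=\log^4(2+\rho)/(1+\rho)$, and note that $\varphi(\rho)\ll\varphi(\rho')$ whenever $0\le\rho'\le\rho$. The integral in the lemma is
\begin{align*}
\ll\int_0^\infty G(\rho)\varphi(\rho)\rho^{d-1}\,d\rho
&\ll\int_{\R^d}\psi_m(s_1)^2\,e^{-(s_2^2+\cdots+s_d^2)/2}\,\varphi(|s|)\,ds\\
&\ll\int_\R\psi_m(s_1)^2\,\varphi(|s_1|)\,ds_1 .
\end{align*}
We use \eqref{eq:sonin} for $|s_1|\le\sqrt m$, and $\int\psi_m^2=1$ on the remaining range. The last integral is then
$$
\ll m^{-1/2}\int_0^{\sqrt m}\varphi(\rho)\,d\rho+\varphi(\sqrt m)\ll m^{-1/2}(\log m)^5. \qedhere
$$
\end{proof}

The second lemma is an unfolding of the action of the units.

\begin{lem}\label{l:unfold}
Let $\beta\in F$ be totally positive. Let $a(n)\ge0$ depend only on the ideal $(n)$, and let $M\ge0$ be a measurable function on $[0,\infty)$. Suppose that
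$$
\Phi(z)=\sum_{n\in O_+}\Phi_n(y)\,e[\beta nx]
$$
converges absolutely, and that
$$
|\Phi_n(y)|\le a(n)\,M\big(\sqrt{\alpha_1\beta_1n_1y_1}\big)\,e^{-\alpha_2\beta_2n_2y_2/2}.
$$
Put $A(X)=\sum_{\Nm\fn\le X}a(\fn)^2/\Nm\fn$. Then, for some $c=c(\beta)>0$,
$$
\int_\cS|\Phi|^2\,dx\,dy\ll_\beta\int_0^\infty\!\!\int_0^\infty M(\sqrt{s_1})^2\,e^{-s_2}A(cs_1s_2)\,ds_1\,ds_2 .
$$
\end{lem}

\begin{proof}
Choose a positive integer $D$ with $D\beta\in O$. Then $\Phi$ is periodic in $x$ with respect to $DO$. Enlarging $\mathcal X$ to a fundamental domain for $DO$ and applying Parseval's identity, we find that the left-hand side is
$$
\ll_\beta\sum_{n\in O_+}a(n)^2\int_{y\in\mathcal Y,\ y_1y_2\ge c_0}M\big(\sqrt{\alpha_1\beta_1n_1y_1}\big)^2e^{-\alpha_2\beta_2n_2y_2}\,dy .
$$
The generators in $O_+$ of a given ideal $\fn$ are $n\eta^{2p}$ with $p\in\Z$. The maps $y\mapsto(\eta^{2p}y_1,\eta^{-2p}y_2)$ preserve $dy$ and $y_1y_2$, and the images of $\mathcal Y$ under them tile $\R_{>0}^2$. So the generators of $\fn$ together contribute a single integral over $\{y_1y_2\ge c_0\}$. After the substitution $s_i=\alpha_i\beta_in_iy_i$, this contribution is
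$$
\ll_\beta\frac{a(\fn)^2}{\Nm\fn}\iint_{cs_1s_2\ge\Nm\fn}M(\sqrt{s_1})^2e^{-s_2}\,ds_1\,ds_2,
$$
where $c^{-1}=c_0\alpha_1\alpha_2\beta_1\beta_2$. It remains to sum over $\fn$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:norm}]
Let $\nu_0=b\,dt$. Since $\nu(S^3)=0$, we have $\Psi_\nu(0)=0$. Hence
$$
\Theta_\nu=\Theta^*_{\nu_0}-\bar b\,\Theta^*_\mu,
$$
where the star indicates that the term $\gamma=0$ is omitted. We estimate the two functions separately.

The function $\Theta_\mu^*/(y_1y_2)$ satisfies the hypothesis of Lemma \ref{l:unfold}, with $\beta=1$, $a(n)=r(n)$, and $M$ given by Lemma \ref{l:hermite} for $V=\HH$ and the measure $\mu$. By \eqref{eq:sums}, $A(X)\ll X^2$. Hence
$$
\int_\cS|\Theta^*_\mu|^2\frac{dx\,dy}{(y_1y_2)^2}\ll\int_0^\infty M(\rho)^2\rho^5\,d\rho\ll m^{-1/2}(\log m)^5 .
$$

We turn to $\Theta^*_{\nu_0}$. Let $W\subset B$ be the two-dimensional $F$-subspace which spans the plane $V$ of $C$, and let $W^\perp$ be its orthogonal complement with respect to $\tr(\gamma\bar\gamma')$. The lattice $(\cO\cap W)+(\cO\cap W^\perp)$ has finite index in $\cO$. So $\cO$ is a finite disjoint union of sets $\Lambda'+\Lambda''$, where $\Lambda'$ is a coset of $\cO\cap W$ in $W$, and $\Lambda''$ is a coset of $\cO\cap W^\perp$ in $W^\perp$. It suffices to treat one of these sets.

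Let $\gamma=\gamma'+\gamma''$ with $\gamma'\in\Lambda'$ and $\gamma''\in\Lambda''$. Then $N(\gamma)=N(\gamma')+N(\gamma'')$. Since $\nu_0$ is supported in $V$,
$$
\Psi_{\nu_0}\big(\sqrt{\alpha_1y_1}\,\gamma_1\big)=\Psi_{\nu_0}\big(\sqrt{\alpha_1y_1}\,\gamma'_1\big)\,e^{-\alpha_1y_1N(\gamma'')_1/2}.
$$
Hence the contribution of $\Lambda'+\Lambda''$ to $\Theta^*_{\nu_0}/(y_1y_2)$ equals
\begin{equation}\label{eq:product}
\Phi(z)\sum_{\gamma''\in\Lambda''}e[N(\gamma'')z]\ +\ \mathbf 1_{0\in\Lambda'}\,\Psi_{\nu_0}(0)\sum_{0\ne\gamma''\in\Lambda''}e[N(\gamma'')z],
\end{equation}
where
$$
\Phi(z)=\sum_{0\ne\gamma'\in\Lambda'}\Psi_{\nu_0}\big(\sqrt{\alpha_1y_1}\,\gamma'_1\big)\,e^{-\alpha_2y_2N(\gamma')_2/2}\,e[N(\gamma')x].
$$
On $\cS$ we have $y_1\asymp y_2\gg1$. So the first sum over $\gamma''$ in \eqref{eq:product} is $O_C(1)$, and the second is $O_C(e^{-c'(y_1+y_2)})$ for some $c'=c'(C)>0$. As $\Psi_{\nu_0}(0)\ll m^{-1/4}$, the square of the second term in \eqref{eq:product} has integral $O_C(m^{-1/2})$ over $\cS$ with respect to $dx\,dy$. We are left with $\int_\cS|\Phi|^2\,dx\,dy$.

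If $w,w'$ is a basis of $W$, then $W=Ew$, where $E=F(w'w^{-1})$ is a totally imaginary quadratic extension of $F$. After rescaling $w$, we may assume that $\Lambda'\subset O_Ew$, where $O_E$ is the ring of integers of $E$. For $u\in O_E$ we have $N(uw)=N_{E/F}(u)N(w)$. There are at most $\tau(n)$ ideals of $O_E$ with relative norm $(n)$, and the units of relative norm one are roots of unity. So the equation $N_{E/F}(u)=n$ has $O(\tau(n))$ solutions in $O_E$.

Thus Lemma \ref{l:unfold} applies to $\Phi$, with $\beta=N(w)$, with $a(n)$ a constant multiple of $\tau(n)$, and with $M$ given by Lemma \ref{l:hermite} for $V$ and $\nu_0$. By \eqref{eq:sums}, $A(X)\ll\log^4(2+X)$, and we conclude that
$$
\int_\cS|\Phi|^2\,dx\,dy\ll_C\int_0^\infty M(\rho)^2\rho\,\log^4(2+\rho)\,d\rho\ll m^{-1/2}(\log m)^5. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:disc}]
For $t\in C$, let $b(t)$ be the sign of the expression whose absolute value is $\cD_m(n,t)$, and put $\nu=b\,dt-\bar b\,\mu$. The integral $\int(v\cdot t)^m\,d\mu(v)$ does not depend on $t\in S^3$. Therefore
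$$
r(n)\int_C\cD_m(n,t)\,dt=\sum_{N(\gamma)=n}\int_{S^3}(\hat\gamma\cdot t)^m\,d\nu(t).
$$
By Propositions \ref{p:spectral} and \ref{p:norm}, the right-hand side is
$$
\ll_C\ \tau(n)\Nm(n)^{1/2}\,m^{-1/2}(\log m)^{5/2}.
$$
Since $r(n)\ge\Nm(n)$, the theorem follows.
\end{proof}

\section{From discrepancy estimates to $T$-counts}\label{sec:count}

Theorem \ref{th:main} is a special case of the following statement. It also covers the rotations about any other axis defined over $\Q(\sqrt2)$.

\begin{thm}\label{th:main2}
Let $C$ be a rational great circle, with uniform probability measure $\meas$. For all $0<\eps\le1/4$ and $s\ge0$,
$$
\meas\big\{t\in C:\ \cT(t,\eps)>4L+9\log_2L+s\big\}\ll_C(1+s)\,2^{-s/2}.
$$
\end{thm}

\begin{proof}
The Clifford+$T$ operators are dense, so $\cT(t,\eps)$ is bounded when $\eps$ is bounded away from zero. We may therefore assume that $\eps$ is small. Let $m$ be the least even integer with $m\ge8\eps^{-2}\log(1/\eps)$, and let
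$$
k=\big\lfloor2L+\tfrac92\log_2L+\tfrac s2\big\rfloor .
$$
The element $2^k$ generates $\fp^{2k}$, so that $\tau(2^k)=2k+1$ and $\Nm(2^k)=4^k$.

Suppose that $\cT(t,\eps)>2k$. By Lemma \ref{l:tcount} and \eqref{eq:dist}, every $\gamma\in\cO$ of norm $2^k$ satisfies $|\hat\gamma\cdot t|<1-\eps^2/2$. Hence
$$
(\hat\gamma\cdot t)^m\le e^{-m\eps^2/2}\le\eps^4 .
$$
On the other hand, by \eqref{eq:cl},
$$
\int_{S^3}(v\cdot t)^m\,d\mu(v)\asymp m^{-3/2}\asymp\eps^3L^{-3/2}.
$$
As $\eps$ is small, it follows that $\cD_m(2^k,t)\gg m^{-3/2}$. Markov's inequality and Theorem \ref{th:disc} now give
$$
\meas\{t\in C:\ \cT(t,\eps)>2k\}\ll_C\ k\,2^{-k}\,m(\log m)^{5/2}\ll k\,2^{-k}\eps^{-2}L^{7/2}.
$$
Finally, $2k\le4L+9\log_2L+s$, while $k\ll(1+s)L$ and $2^{-k}\ll\eps^2L^{-9/2}2^{-s/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The first claim follows by integrating the bound of Theorem \ref{th:main} over $s$.

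For the second, take $\eps=2^{-p}$ and $s=\frac52\log_2p$, where $p\ge2$ is an integer. The exceptional sets have measure $O(p^{-5/4}\log p)$, which is summable. By the Borel--Cantelli lemma, almost every $\theta$ satisfies
$$
\cT(\theta,2^{-p})\le4p+\tfrac{23}2\log_2p
$$
for all large $p$. For general $\eps$, we apply this with $p=\lceil L\rceil$.

For the third claim, we may assume that $a>4$. Let $E_p=\{\theta:\ \cT(\theta,2^{-p})>ap\}$. Each angle under consideration lies in $E_p$ for infinitely many $p$. If $\theta\in E_p$ and $|\theta'-\theta|\le2^{-p}$, then $\|R_z(\theta')-R_z(\theta)\|\le2^{-p-1}$, and so $\cT(\theta',2^{-p-1})>ap$. By Theorem \ref{th:main}, the $2^{-p}$-neighbourhood of $E_p$ thus has measure $\ll p^{O(1)}2^{(2-a/2)p}$. Hence $E_p$ is covered by $\ll p^{O(1)}2^{(3-a/2)p}$ intervals of length $2^{-p}$, and the bound on the dimension follows.
\end{proof}

\section{Approximation of rational targets}\label{sec:rational}

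In this section we prove Theorem \ref{th:rational}. Let $U=\hat\xi$ with $\xi\in B^\times$. Multiplying $\xi$ by an element of $F^\times$ changes $U$ at most by a sign. So we may assume that $\xi\in\cO$, and that $\xi\notin\fq\cO$ for every prime $\fq$ of $O$. We put $q=N(\xi)$.

For the upper bound, we construct a quaternion of norm $2^kq$ which is very close to the identity. We then conjugate it, at bounded cost, until it becomes divisible by $\xi$. Conjugation does not change the distance to the identity.

\begin{prop}\label{p:upper}
For $0<\eps\le1/4$, we have $\cT(U,\eps)\le4L+O_\xi(1)$.
\end{prop}

\begin{proof}
As in the proof of Lemma \ref{l:tcount}, we can remove left factors of the form $u\gamma_T$, with $u\in\cO^1$, from $\xi$ until $q$ is prime to $\fp$. This changes $\cT(U,\eps)$ by $O_\xi(1)$. If $q$ is now a unit, there is nothing to prove. So we assume that it is not.

There is a constant $A=A(q)\ge1$ such that every open rectangle in $\R^2$, with sides parallel to the axes and area at least $A$, meets every coset of the lattice $qO$. Indeed, multiplication by a suitable power of $\eta$ preserves this lattice and makes the sides of the rectangle comparable. Let $k$ be the least integer with $2^k\ge A\eps^{-2}$, so that $2k=4L+O_\xi(1)$. The rectangle
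$$
(2-\eps^2)\sqrt{2^kq_1}<s_1<2\sqrt{2^kq_1},\qquad|s_2|<2\sqrt{2^kq_2}
$$
has area $4\eps^22^k\Nm(q)^{1/2}\ge A$. Hence it contains some $s\in O$ with $s\equiv1\pmod q$.

The polynomial $X^2-sX+2^kq$ has totally negative discriminant. Since $B$ is split at all finite places, this polynomial has a root $\zeta$ in $B$. The root is integral, so it lies in a maximal order, and after conjugation we may assume that $\zeta\in\cO$. Then
$$
\tr\zeta=s,\qquad N(\zeta)=2^kq,\qquad \hat\zeta\cdot1=\frac{s_1}{2\sqrt{2^kq_1}}>1-\frac{\eps^2}2 .
$$
Thus $|\hat\zeta-1|<\eps$.

Identify $\cO/q\cO$ with $\mathrm M_2(O/q)$, and let $\fq$ be a prime dividing $q$. Neither $\xi$ nor $\zeta$ vanishes modulo $\fq$; for $\zeta$, this is because $\fq\nmid s$. Both norms have the same valuation at $\fq$ as $q$. So both elements have elementary divisors $(1,q)$ at $\fq$. It follows that their images in $(O/q)^2$ are free direct summands of rank one. The group $\mathrm{SL}_2(O/q)$ acts transitively on such summands.

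Since $B$ is split at $\fp$, the strong approximation theorem \cite[Ch.~28]{Vo} shows that the elements of norm one in $\cO[1/2]$ map onto $\mathrm{SL}_2(O/q)$. Fix a finite set $\Omega$ of such elements which maps onto this group, and an integer $p\ge0$ with $2^p\Omega\subset\cO$. These choices depend only on $q$.

Choose $g\in\Omega$ carrying the image of $\zeta$ to the image of $\xi$, and put $\zeta'=g\zeta g^{-1}$. Then $\zeta'$ and $\xi$ have the same image modulo $q$. Since $\bar\xi\xi=q$, we get $\bar\xi\zeta'\equiv0\pmod q$. As $4^p\zeta'\in\cO$, it follows that
$$
\gamma:=4^pq^{-1}\bar\xi\zeta'=4^p\xi^{-1}\zeta'\in\cO,\qquad N(\gamma)=2^{k+4p}.
$$
The unit quaternion attached to $\bar\gamma$ is $\hat\gamma^{-1}=(\hat\zeta')^{-1}\hat\xi$, and
$$
|\hat\gamma^{-1}-\hat\xi|=|\hat\zeta'-1|=|\hat\zeta-1|<\eps .
$$
By Lemma \ref{l:tcount}, $\cT(U,\eps)\le2k+8p$.
\end{proof}

For the lower bound we quote Roth's theorem over $F$, at the first real place and at $\fp$ (see \cite[6.2.3 and 6.2.5]{BG}). Normalise $|x|_\fp=2^{-\mathrm{ord}_\fp x}$. Let $\mathrm{Ht}(x)=\prod_v\max(1,|x|_v)$, where $v$ runs over all places of $F$, normalised so that the product formula holds. For every real algebraic number $\omega$ and every $\vartheta>0$, all but finitely many $x\in F$ satisfy
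\begin{equation}\label{eq:roth}
\frac{\min(1,|x_1-\omega|)}{\max(1,|x|_\fp)}\ge\mathrm{Ht}(x)^{-2-\vartheta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:rational}]
The first assertion is Proposition \ref{p:upper}. Suppose now that $U$ is not a scalar multiple of a Clifford+$T$ operator. Write $\cT(U,\eps)=2j+e$ with $e\in\{0,1\}$. By Lemma \ref{l:tcount} and \eqref{eq:dist}, there is $\gamma\in\cO$ with
$$
N(\gamma)=\varpi^{2j+e},\qquad 1-\eps^2/2\le\hat\gamma\cdot\hat\xi<1 .
$$
Put
$$
x=\varpi^{-j}\tr(\bar\gamma\xi)\in F,\qquad \omega=2\sqrt{q_1\varpi_1^e}.
$$
The number $\omega$ takes one of two values, which depend only on $\xi$. We have $x_1=\omega\,(\hat\gamma\cdot\hat\xi)$ and $|x_2|\le2\sqrt{q_2\varpi_2^e}$. In particular,
$$
0<|x_1-\omega|\ll_\xi\eps^2 .
$$
Since $x$ is integral away from $\fp$ and bounded at both real places,
$$
\mathrm{Ht}(x)\asymp_\xi\max(1,|x|_\fp)\le2^j .
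$$
As $x_1\ne\omega$, the finitely many exceptions to \eqref{eq:roth} can be absorbed into the constant. We obtain
$$
\eps^2\gg_{\xi,\vartheta}\max(1,|x|_\fp)^{-1-\vartheta}\ge2^{-j(1+\vartheta)}.
$$
Hence $\cT(U,\eps)\ge2j\ge4L/(1+\vartheta)-O_{\xi,\vartheta}(1)$ for every $\vartheta>0$, and so $\cT(U,\eps)/L\to4$.

Finally, if $\tan(\theta/2)\in F$, then $R_z(\theta)=\pm\hat\xi$ with $\xi=1-\bi\tan(\theta/2)$. This gives the first prediction in \eqref{eq:RS}.
\end{proof}

\end{document}
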